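# Second-order convergence in law in the Smoluchowski–Kramers approximation for SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the stochastic damped wave equation of mass $\epsilon^2$ with the stochastic heat equation. For additive noise of regularity $\beta\in(0,1]$, Bréhier and Lei proved strong order $\beta$ and weak order $\min(2\beta,1)$. We show that at positive times the weak order is $2$ for every $\beta$, provided the initial velocity is bounded or is compensated by an explicit shift of the initial datum. For a large class of noises, including space-time white noise in dimension one, order $2$ also holds in every Wasserstein distance $\mathcal W_p$, $p<\infty$. The rates are optimal, cover Nemytskii nonlinearities, and are uniform for large times in the contractive case.

## 1. Introduction

### 1.1 Setting and previous results

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain, and let $H=L^2(\mathcal O)$ with norm $|\cdot|$. Let $-\Lambda$ be the Dirichlet Laplacian, with orthonormal eigenbasis $\Lambda e_n=\lambda_ne_n$, $0<\lambda_1\le\lambda_2\le\cdots$. Write $P_t=e^{-t\Lambda}$ and $|h|_s=|\Lambda^{s/2}h|$. The $L^p(\Omega)$ norm of a random vector is $\|\cdot\|_p$. Let $W^Q=\sum_n\sqrt{q_n}\,W_ne_n$, where the $W_n$ are independent Brownian motions and $Qe_n=q_ne_n$.

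Throughout, $m=\epsilon^2\in(0,1]$. We compare the mild solutions of

$$m\,\partial_t^2u^m+\partial_tu^m=-\Lambda u^m+f(u^m)+\dot W^Q,\qquad u^m(0)=u_0,\quad \epsilon\,\partial_tu^m(0)=v_0,\tag{1}$$

$$\partial_tu^0=-\Lambda u^0+f(u^0)+\dot W^Q,\qquad u^0(0)=x.\tag{2}$$

Convergence as $m\to0$ is due to Cerrai and Freidlin [4]. To my knowledge, the best rates are those of Bréhier and Lei [3]. They assume $\sum q_n\lambda_n^{\alpha-1}<\infty$ for all $\alpha<\beta$. For such $\alpha$ and suitable data they prove

$$\sup_{t\le T}\|u^m(t)-u^0(t)\|_p\lesssim\epsilon^{\alpha},\qquad \sup_{t\le T}|\mathbb E\varphi(u^m(t))-\mathbb E\varphi(u^0(t))|\lesssim\epsilon^{\min(2\alpha,1)}.\tag{3}$$

Their weak estimate requires four bounded Fréchet derivatives of $\varphi$ and of $f:H\to H$, and further Sobolev mapping properties of $f$. This excludes all non-affine Nemytskii operators.

Convergence of invariant measures for SPDEs is proved in [5, 11]. In finite dimensions, and for more general coefficients than ours, [9, 10] give stationary Wasserstein bounds of order $\epsilon$ up to logarithms, and [8] gives a central limit theorem for the pathwise error at scale $\epsilon$. Formal finite-dimensional expansions in powers of the mass are classical [13].

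### 1.2 Hypotheses

**Noise.** For some $\beta\in(0,1]$ and $M<\infty$,

$$\omega(r):=\sum_nq_n\min(r,\lambda_n^{-1})\le Mr^\beta\qquad(r>0).\tag{Q}$$

In particular $\sum q_n/\lambda_n<\infty$. Trace-class noise has $\beta=1$, and white noise in $d=1$ has $\beta=1/2$. The hypothesis of [3] implies (Q) with each of their exponents $\alpha>0$.

**Nonlinearity.** One of the following holds, and $L$ denotes the Lipschitz constant of $f$.

* **(A)** $f\in C^2(H;H)$, with bounded first and second derivatives.
* **(N)** $d\le3$ and $f(u)=g\circ u$, where $g\in C^2(\mathbb R)$ and $g',g''$ are bounded.

**Time horizon.** Either $T<\infty$, or $T=\infty$ and $L<\lambda_1$. In the second case we take $m\le m_0(L,\lambda_1)$.

**Data.** For some $\gamma\in(0,1]$, $R:=|u_0|_{2\gamma}+|v_0|_{2\gamma-1}<\infty$. The data may depend on $m$. Put

$$\tau_t=m+\min(t,1),\qquad y=\epsilon(1+m\Lambda)^{-1}v_0,$$

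$$\mathcal E(t)=|x-u_0-y|+e^{-t/m}|y|+R\,m\,\tau_t^{\gamma-1}.$$

By spectral calculus, $|y|_{2\gamma}\le R$ and $|y|\le CR\epsilon^{\min(2\gamma,1)}$. Constants $C$ never depend on $m$, on $t\in[0,T)$, on $\varphi$ or on the data. Random data independent of $W^Q$ are therefore covered by conditioning.

### 1.3 Results

**Theorem 1 (weak error).** For every $\varphi\in C^2(H)$ with bounded first and second derivatives and every $t\in[0,T)$,

$$|\mathbb E\varphi(u^m(t))-\mathbb E\varphi(u^0(t))|\le C\big(\|\varphi'\|_\infty+\|\varphi''\|_\infty\big)\big(m\,\tau_t^{\beta-1}+\mathcal E(t)\big).$$

The second theorem uses one more condition. Let $q_j^*=\inf_{\#A<j}\sup_{n\notin A}q_n$ be the nonincreasing rearrangement of $(q_n)$. The condition is

$$\sum_nq_n^*/\lambda_n<\infty,\quad\text{and in case (N) also}\quad\sum_nq_ne_n^2/\lambda_n\in L^\infty(\mathcal O).\tag{S}$$

It follows from (Q) whenever $(q_n)$ is nonincreasing, for example when $Q=\Lambda^{-s}$. For the second part, use Abel summation and the heat kernel bound $\sum_{j\le n}e_j^2\le C\lambda_n^{d/2}\le Cn$. By comparison with $Q=I$, (S) holds for every bounded $Q$ when $d=1$. It also holds for all trace-class $Q$ in case (A), and in case (N) on a box.

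**Theorem 2 (Wasserstein error and strong expansion).** Assume (S) and let $1\le p<\infty$. Then for $t\in[0,T)$,

$$\mathcal W_p\big(\mathrm{Law}\,u^m(t),\mathrm{Law}\,u^0(t)\big)\le C\big(m\,\tau_t^{\beta/2-1}+\mathcal E(t)\big).\tag{4}$$

If $Z^m,Z^0$ solve (1), (2) with $f=0$ and zero data, then

$$\big\|u^m(t)-u^0(t)-\big(Z^m(t)-Z^0(t)\big)\big\|_p\le C\big(m\,\tau_t^{\beta-1}+\mathcal E(t)\big).\tag{5}$$

In case (A) without (S), both bounds hold with the extra term $C\sqrt{m\,\omega(m)}\le C\epsilon^{1+\beta}$.

**Corollary 3.** In (a)–(c), suppose that $R$ stays bounded as $m\to0$ and that one of the following holds:

* **(D1)** $x=u_0$ and $|\partial_tu^m(0)|$ stays bounded;
* **(D2)** $x=u_0+y$.

(a) For each $t_0>0$, the weak error is $O(\epsilon^2)$ uniformly on $[t_0,T)$. Under (S), so is the $\mathcal W_p$ error.

(b) Under (D1) with $\gamma\ge\beta$, the weak error is $O(\epsilon^{2\beta})$ uniformly on $[0,T)$.

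(c) Suppose $Q\ne0$ and that (A) or (S) holds. Then for fixed $t>0$,
$$\mathbb E|u^m(t)-u^0(t)|^2\sim\sum_n\frac{mq_n}{2+m\lambda_n}.$$
For white noise on $(0,1)$, this is asymptotic to $\epsilon/(2\sqrt2)$.

(d) Assume (S), $L<\lambda_1$ and $m\le m_0$. Let $\pi^m$ be the position marginal of an invariant law of (1) on $H\times H^{-1}$, and let $\pi^0$ be an invariant law of (2). Then $\mathcal W_p(\pi^m,\pi^0)\le C\epsilon^2$.

For white noise, the two solutions are thus at distance $\epsilon^{1/2}$, while their laws are at distance $O(\epsilon^2)$.

Theorem 1 contains the weak estimate in (3) under weaker hypotheses. To see this, take $\beta=\gamma=\alpha$ and note that $\mathcal E(t)\le|x-u_0|+CR\epsilon^{\min(2\alpha,1)}$.

Section 7 shows that the orders in (a) and (b) are optimal. It also shows that the shift $y$ is needed when $\partial_tu^m(0)$ has size $1/\epsilon$, which [3] allows. So the ceiling at order one in (3) comes only from the initial data. As in [3], the noise is additive and commutes with $\Lambda$, and the proofs use both facts.

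### 1.4 Method

We view the solution as a smooth function of the Gaussian path $Z^m$, as Bréhier, Hairer and Stuart [2] do for Galerkin approximations. The stationary variance of each mode of $Z^m$ does not depend on $m$. Together with classical Gaussian interpolation of Slepian–Kahane type, this gives Theorem 1.

Theorem 2 needs two further tools. One is a coupling of $Z^m$ and $Z^0$ that is accurate to order $m$ both at a prescribed time and in time averages (Lemma 6). The other is a pathwise form of the interpolation (Lemma 7). Estimate (5) is analogous to the higher-order numerical estimates of Djurdjevac, Gerencsér and Kremp [6], which are proved by stochastic sewing. Deterministic estimates like Lemma 4 are classical in singular perturbation theory [7].

## 2. One mode

In Sections 2 and 3 we fix $\lambda>0$ and put $\theta=\min(\lambda,1/m)$. Constants in Lemmas 4–6 are absolute. Define $k,\psi$ by

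$$mk'=\psi-k,\qquad\psi'=-\lambda k,\qquad k(0)=0,\quad\psi(0)=1.$$

Both solve $mh''+h'+\lambda h=0$. Let $K(t)$ and $S(t)$ be the diagonal operators with entries $k(t)$ and $\psi(t)$ at $\lambda=\lambda_n$. The mild form of (1) is

$$u^m(t)=S(t)u_0+\epsilon K(t)v_0+\int_0^tK(t-s)f(u^m(s))\,ds+Z^m(t),\tag{6}$$

where $Z^m(t)=\int_0^tK(t-s)\,dW^Q(s)$.

**Lemma 4.** For $t\ge0$,

$$|\psi(t)|+(1+m\lambda)^{1/2}|k(t)|\le Ce^{-\theta t/4},\tag{7}$$

$$|\psi(t)-e^{-\lambda t}|+|k(t)-e^{-\lambda t}+e^{-t/m}|\le Cm\theta e^{-\theta t/4}.\tag{8}$$

*Proof.* Put $\chi=\psi-k$. Then

$$(\psi^2+m\lambda k^2)'=-2\lambda k^2,\qquad(\chi^2+m\lambda k^2)'=-2\chi^2/m.\tag{9}$$

The function $V=\psi^2+\chi^2+2m\lambda k^2$ satisfies $\theta V\le4\lambda k^2+3\chi^2/m\le-2V'$. Hence $V\le2e^{-\theta t/2}$. Since $k^2\le2V$, this gives (7). It also gives (8) when $m\lambda\ge1$, because then $m\theta=1$.

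Let $m\lambda\le1$, so that $\theta=\lambda$. From $\chi'=-\chi/m-\lambda k$ and (7),
$$|\chi(t)-e^{-t/m}|\le C\lambda\int_0^te^{-(t-s)/m}e^{-\lambda s/4}ds\le Cm\lambda e^{-\lambda t/4}.$$
From $\psi'=-\lambda\psi+\lambda\chi$,
$$|\psi(t)-e^{-\lambda t}|\le\lambda\int_0^te^{-\lambda(t-s)}\big(e^{-s/m}+Cm\lambda e^{-\lambda s/4}\big)ds\le Cm\lambda e^{-\lambda t/4}.$$
Finally use $k=\psi-\chi$. ∎

Write $k_m=k$ and $k_0(t)=e^{-\lambda t}$, both extended by zero to $t<0$. For $i\in\{0,m\}$ and a real Brownian motion $W$, let $z^i(t)=\int_0^tk_i(t-s)\,dW(s)$. Let $c^i(t,s)$ be its covariance, $\sigma_i(t)^2=c^i(t,t)$, and $\Delta=c^m-c^0$. Note that

$$\tfrac25\min(t,1/\lambda)\le\sigma_0(t)^2\le\min(t,1/\lambda).\tag{10}$$

**Lemma 5.** For $t\ge0$,

$$|\Delta(t,t)|\le C\frac m{\tau_t}\min(\tau_t,1/\lambda),\qquad\int_0^\infty|\Delta(t,s)|\,ds\le C\frac m\lambda,\tag{11}$$

$$(\sigma_m(t)-\sigma_0(t))^2\le C\Big(\frac m{\tau_t}\Big)^2\min(\tau_t,1/\lambda).\tag{12}$$

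Moreover $\sigma_i(t)^2\le\|k_i\|_{L^2}^2=1/(2\lambda)$ and $\mathbb E|z^i(t)-z^i(s)|^2\le\min(|t-s|,2/\lambda)$.

*Proof.* We have $(\partial_t+\partial_s)[\psi(t)\psi(s)+m\lambda k(t)k(s)]=-2\lambda k(t)k(s)$. Integrating along the diagonal direction gives

$$2\lambda c^m(t,s)=\psi(|t-s|)-\psi(t)\psi(s)-m\lambda k(t)k(s).\tag{13}$$

Also $2\lambda c^0(t,s)=e^{-\lambda|t-s|}-e^{-\lambda(t+s)}$. Letting $s=t\to\infty$ gives $\|k_i\|_{L^2}^2=1/(2\lambda)$.

By Lemma 4, $|\Delta(t,s)|\le C(m\theta/\lambda)e^{-\theta|t-s|/4}$, which gives the second part of (11). For $s=t$ the first terms of the two covariance formulas cancel. Since $\theta\tau_t\le1+\theta t$, we get
$$|\Delta(t,t)|\le C(m\theta/\lambda)e^{-\theta\tau_t/2}.$$
This is at most $Cm$ and at most $Cm/(\lambda\tau_t)$, which proves (11).

For (12), use $(\sigma_m-\sigma_0)^2\le|\Delta(t,t)|$ when $t\le m$. When $t\ge m$, use $(\sigma_m-\sigma_0)^2\le\Delta(t,t)^2/\sigma_0^2$ and (10).

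The Fourier transform of $k_m$ is $(\lambda-m\xi^2+\mathrm i\xi)^{-1}$, of modulus at most $1/|\xi|$. The same bound holds for $k_0$. Plancherel's theorem gives $\|k_i(\cdot+h)-k_i\|_{L^2(\mathbb R)}^2\le|h|$, and the last claim follows. ∎

Summing over modes and using the equivalence of Gaussian moments, we obtain

$$\|Z^i(t)\|_p\le C,\qquad\|Z^i(t)-Z^i(s)\|_p\le C|t-s|^{\beta/2}.\tag{14}$$

In particular $Z^m$ and $Z^0$ have continuous $H$-valued versions.

## 3. A coupling that matches terminal values

**Lemma 6.** Fix $t>0$. The pair $(z^m,z^0)$ satisfies

$$\mathbb E\Big(\int_0^t\phi(s)\,(z^m(s)-z^0(s))\,ds\Big)^2\le Cm\min(m,1/\lambda)\,\|\phi\|_{L^2(0,t)}^2\tag{15}$$

for all $\phi\in L^2(0,t)$. There is also a centred jointly Gaussian pair $(\tilde z^m,\tilde z^0)$ on $[0,t]$, with the same two marginal path laws, that satisfies (15) and

$$\mathbb E|\tilde z^m(t)-\tilde z^0(t)|^2=(\sigma_m(t)-\sigma_0(t))^2.\tag{16}$$

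*Proof.* Here $\|\cdot\|$ is the norm of $L^2(0,\infty)$. Functions on $(0,t)$ are extended by zero, and derivatives are taken on $(0,t)$.

If $m\lambda\ge1$, then (7) gives $\|k_m\|_{L^1}+\|k_0\|_{L^1}\le C\sqrt{m/\lambda}$. By Young's inequality, every coupling then satisfies (15). It therefore suffices to prove (15) with the constant $Cm^2$. For $(z^m,z^0)$ this follows from $\|k_m-k_0\|_{L^1}\le Cm$, a consequence of (8).

*Step 1: an isometry that creates a boundary layer.* Suppose $t\ge3m$. Put $b(r)=e^{-r/m}1_{(0,t)}(r)$ and $\|h\|_*=\|h'\|+\|h\|/t$. We construct a linear isometry $U_0:L^2(0,t)\to L^2(0,\infty)$ with

$$\|U_0h-h+h(0)b\|\le Cm\|h\|_*\qquad(h\in H^1(0,t)).\tag{17}$$

Let $a=3m/2$ and $\mu=t/(t-a)$, so that $0\le\mu-1\le3m/t\le1$. Define
$$\mathsf Sh(r)=\sqrt\mu\,h(\mu(r-a))1_{(a,t)}(r),\qquad\zeta(r)=1_{(0,a)}(r)-e^{-r/m}.$$
Then $\mathsf S$ is an isometry and $\|\zeta\|^2=2me^{-3/2}$. Let $\mathsf Rh=h-2\langle h,\zeta\rangle\zeta/\|\zeta\|^2$ be the reflection along $\zeta$, and set $U_0=\mathsf R\mathsf S$.

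We have $|h(0)|\le\sqrt t\,\|h\|_*$ and $\|1\|_*=t^{-1/2}$. So it is enough to check (17) for $h=1$ and for $h(0)=0$.

For $h=1$, we have $\langle1_{(a,t)},\zeta\rangle=-m(e^{-3/2}-e^{-t/m})$. Therefore
$$\mathsf R1_{(a,t)}=1_{(0,t)}-e^{-r/m}-e^{3/2-t/m}\zeta.$$
The left side of (17) is at most $(\sqrt\mu-1)\sqrt t+C\sqrt m\,e^{-t/m}\le Cm/\sqrt t$.

For $h(0)=0$, extend $h$ by zero to $r<0$. For $r\in(0,t)$,
$$r-\mu(r-a)=(\mu-1)(t-r)\in[0,3m].$$
Hence $|h(\mu(r-a))-h(r)|\le\int_{r-3m}^r|h'|$, and so $\|\mathsf Sh-h\|\le Cm\|h\|_*$. Also $|h(r)|\le\sqrt r\,\|h'\|$, so $|\langle h,\zeta\rangle|\le Cm^{3/2}\|h'\|$ and $\|\mathsf Rh-h\|\le Cm\|h'\|$. Since $\|U_0h-h\|\le\|\mathsf Sh-h\|+\|\mathsf Rh-h\|$, this proves (17).

*Step 2: a small rotation.* Put $\ell=\min(t,1/\lambda)$ and $\sigma_i=\sigma_i(t)>0$. For $0\le s\le t$ let
$$h_s^i(r)=k_i(r-t+s)1_{(0,t)}(r).$$
Then $\langle h^i_s,h^i_{s'}\rangle=c^i(s,s')$. If $\ell\ge3m$, take $U_0$ from Step 1. Otherwise let $U_0$ be the inclusion. We claim that the unit vectors $n_0=U_0h^0_t/\sigma_0$ and $n_m=h^m_t/\sigma_m$ satisfy

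$$\|n_0-n_m\|\le Cm/\ell.\tag{18}$$

This is trivial if $\ell<3m$. If $\ell\ge3m$, then $\|h_t^0\|_*\le2\sigma_0/\ell$, and (8) and (10) give $\|h^0_t-b-h^m_t\|\le Cm\lambda\sigma_0$. Thus (17) gives $\|U_0h_t^0-h^m_t\|\le Cm\sigma_0/\ell$, which implies (18).

Let $O$ be the rotation that takes $n_0$ to $n_m$ in a plane containing them and fixes the orthogonal complement. Its distance from the identity in operator norm is $\|n_0-n_m\|$. Put $U=OU_0$ and
$$\tilde z^m(s)=\int_0^\infty h^m_s\,dW,\qquad\tilde z^0(s)=\int_0^\infty Uh^0_s\,dW.$$
The marginal laws are correct because $U$ is an isometry. Since $Uh_t^0=\sigma_0n_m$, (16) holds.

*Step 3: time averages.* Let $h^i=\int_0^t\phi(s)h^i_s\,ds$. This is the convolution of $k_i$ with $\phi(t-\cdot)$, restricted to $(0,t)$. Hence $\|h^m-h^0\|\le Cm\|\phi\|$ and $\|h^0\|\le\ell\|\phi\|$. Also $h^0(0)=0$ and $(h^0)'=\phi(t-\cdot)-\lambda h^0$, so $\|h^0\|_*\le3\|\phi\|$. By (17) and (18),
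$$\|Uh^0-h^m\|\le\|n_0-n_m\|\,\|h^0\|+\|U_0h^0-h^0\|+\|h^0-h^m\|\le Cm\|\phi\|.$$
This is (15) for the new pair. ∎

Applying the second coupling independently in each mode gives a jointly Gaussian pair $(\tilde Z^m,\tilde Z^0)$ in $C([0,t];H)$, with the marginal laws of $Z^m$ and $Z^0$. By (12), (16) and (Q),

$$\|\tilde Z^m(t)-\tilde Z^0(t)\|_p\le Cm\tau_t^{\beta/2-1}.\tag{19}$$

## 4. A Gaussian comparison lemma

We use two standard facts.

* A centred Gaussian vector in a separable Banach space can be represented as $\sum_j\xi_jx_j$, with deterministic $x_j$ and independent standard normal $\xi_j$. The series converges almost surely and in every $L^p$, $p<\infty$ [1, §3.5].
* *Meyer's inequality* [12, §1.5]. Let $\mathcal K$ be a separable Hilbert space. Suppose $g_1,\dots,g_n\in C^1(\mathbb R^n;\mathcal K)$ satisfy $\sum_j|g_j|^2+\sum_{i,j}|\partial_ig_j|^2\le\mathfrak b^2$ everywhere. Then $\sum_j(\xi_jg_j(\xi)-\partial_jg_j(\xi))$ is centred and has $L^p$ norm at most $C_p\mathfrak b$, with $C_p$ independent of $n$.

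**Lemma 7.** Let $(X^0,X^1)$ be centred and jointly Gaussian in a separable Banach space $\mathcal X$, and put $D=X^1-X^0$. For $\vartheta\in[0,\pi/2]$, let $Y_\vartheta$ be centred Gaussian, independent of $D$, with covariance $\cos^2\vartheta\,\mathrm{Cov}X^0+\sin^2\vartheta\,\mathrm{Cov}X^1$. Let $\Psi\in C^2(\mathcal X;\mathcal K)$ have bounded first and second derivatives. With suprema over deterministic $z\in\mathcal X$, set

$$\mathfrak a=\sup_z\big|\mathbb E\Psi''(z)(X^1,X^1)-\mathbb E\Psi''(z)(X^0,X^0)\big|,$$

$$\mathfrak b^2=\sup_{z,\vartheta}\Big(\mathbb E|\Psi'(z)D|^2+\mathbb E|\Psi''(z)(Y_\vartheta,D)|^2\Big).$$

Then
$$|\mathbb E\Psi(X^1)-\mathbb E\Psi(X^0)|\le\mathfrak a/2,\qquad\|\Psi(X^1)-\Psi(X^0)\|_p\le\mathfrak a/2+C_p\mathfrak b.$$

*Proof.* Let $D'$ be a copy of $D$ independent of $(X^0,X^1)$. Join $X^0$ to $X^1$ by the path
$$X_\vartheta=X^0+\sin^2\vartheta\,D+\sin\vartheta\cos\vartheta\,D'.$$
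Its velocity $V_\vartheta=\sin2\vartheta\,D+\cos2\vartheta\,D'$ has the law of $D$. Expanding the covariance shows that $X_\vartheta$ has the law of $Y_\vartheta$. Thus, for fixed $z$,
$$\mathbb E\Psi''(z)(X_\vartheta,X_\vartheta)=\cos^2\vartheta\,\mathbb E\Psi''(z)(X^0,X^0)+\sin^2\vartheta\,\mathbb E\Psi''(z)(X^1,X^1).$$
Differentiating in $\vartheta$ shows that $\Theta_\vartheta(z):=\mathbb E\Psi''(z)(X_\vartheta,V_\vartheta)$ satisfies $|\Theta_\vartheta(z)|\le\mathfrak a\sin\vartheta\cos\vartheta$.

Fix $\vartheta$ and write $(X_\vartheta,V_\vartheta)=\sum_j\xi_j(x_j,v_j)$, with partial sums $(X^{(n)},V^{(n)})$. For $j\le n$ put $g_j=\Psi'(X^{(n)})v_j$, so that $\partial_ig_j=\Psi''(X^{(n)})(x_i,v_j)$. The two expectations in $\mathfrak b^2$ equal $\sum_j|\Psi'(z)v_j|^2$ and $\sum_{i,j}|\Psi''(z)(x_i,v_j)|^2$. Hence Meyer's inequality applies to
$$\sum_{j\le n}(\xi_jg_j-\partial_jg_j)=\Psi'(X^{(n)})V^{(n)}-\Theta^{(n)}(X^{(n)}),$$
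where $\Theta^{(n)}(z)=\mathbb E\Psi''(z)(X^{(n)},V^{(n)})$.

The functions $\Theta^{(n)}$ converge uniformly to the bounded continuous function $\Theta_\vartheta$. Letting $n\to\infty$, we find that $\Psi'(X_\vartheta)V_\vartheta-\Theta_\vartheta(X_\vartheta)$ is centred and has $L^p$ norm at most $C_p\mathfrak b$. Both claims now follow from
$$\Psi(X^1)-\Psi(X^0)=\int_0^{\pi/2}\Psi'(X_\vartheta)V_\vartheta\,d\vartheta.\qquad∎$$

## 5. The parabolic solution map

Fix $t\in(0,T)$ and let $\mathcal X=C([0,t];H)$. For $z\in\mathcal X$, let $\Gamma_s(z)=u(s)$ be the solution of
$$u(s)=P_sx+\int_0^sP_{s-r}f(u(r))\,dr+z(s).$$
Then $u^0(t)=\Gamma_t(Z^0)$. Put $\Psi(z)=\Gamma_t(z)-z(t)$.

**Proposition 8.** Uniformly in $x\in H$,

$$|\mathbb E\varphi(\Gamma_t(Z^m))-\mathbb E\varphi(\Gamma_t(Z^0))|\le C(\|\varphi'\|_\infty+\|\varphi''\|_\infty)\,m\tau_t^{\beta-1}.\tag{20}$$

If (S) holds and $(X^1,X^0)$ is either $(Z^m,Z^0)$ or $(\tilde Z^m,\tilde Z^0)$, then

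$$\|\Psi(X^1)-\Psi(X^0)\|_p\le Cm\tau_t^{\beta-1}.\tag{21}$$

In case (A) without (S), (21) holds with the extra term $C\sqrt{m\,\omega(m)}$.

*Proof.* Put $\rho(r)=e^{(L-\lambda_1)r}$. For both choices of time horizon, $\rho\in L^1(0,T)\cap L^\infty(0,T)$.

*Step 1: derivatives.* The Dirichlet heat kernel is nonnegative and is dominated by the Gaussian kernel. Together with $\|P_r\|=e^{-\lambda_1r}$, this gives

$$\|P_r\|_{L^1\to L^2}=\|P_r\|_{L^2\to L^\infty}\le Cr^{-d/4}e^{-\lambda_1r/2},\qquad\|P_r1\|_{L^\infty}\le Ce^{-\lambda_1r}.\tag{22}$$

In case (N), replace $f$ by $f_\delta(u)=g\circ(P_\delta u)$ with $\delta>0$. By (22), $f_\delta$ satisfies (A), with Lipschitz constant at most $L$. By Gronwall's lemma, the replacement changes $\Gamma_t(z)$ by at most $C_t\int_0^t|(P_\delta-1)\Gamma_s(z)|\,ds$. For our Gaussian inputs this tends to zero in $L^p$ as $\delta\to0$. It is therefore enough to prove bounds that are uniform in $\delta$, and we drop the subscript.

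In case (N), $\|f''(u)(h,h')\|_{L^1}\le\|g''\|_\infty|h||h'|$. Since $d\le3$ there, in both cases

$$|P_rf''(u)(h,h')|\le j_0(r)|h||h'|,\qquad j_0(r)=Cr^{-3/4}e^{-\lambda_1r/4}.$$

By the implicit function theorem, $\Gamma_t$ is $C^2$. Fix a deterministic $z$, and put $u=\Gamma(z)$ and $F_s=f'(u(s))$. Let $J(s,r)$ be the evolution family of $-\Lambda+F_s$, and put $B(s,r)=J(s,r)F_r$. Then

$$\|J(s,r)\|\le\rho(s-r),\qquad J(t,s)=P_{t-s}+\int_s^tB(t,r)P_{r-s}\,dr.\tag{23}$$

Differentiating the equation for $u$ gives

$$\eta^h(s):=\Gamma_s'(z)h=h(s)+\int_0^sB(s,r)h(r)\,dr,\tag{24}$$

$$\Gamma_t''(z)(h,h')=\int_0^tJ(t,s)f''(u(s))\big(\eta^h(s),\eta^{h'}(s)\big)\,ds.\tag{25}$$

By (23), the bilinear map $J(t,s)f''(u(s))$ has norm at most $j(t-s)$, where $j=j_0+L\rho*j_0$. We have $j\in L^1(0,T)$ and $j(r)\le C(1+r^{-3/4})$. In particular $\Gamma_t'$ and $\Gamma_t''$ are bounded.

*Step 2: the quantity $\mathfrak a$.* Let $\mathsf A$ be a bounded bilinear map from $H\times H$ to a Hilbert space. Write $c^i_n,\Delta_n$ for $c^i,\Delta$ at $\lambda=\lambda_n$. Independence of the modes gives
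$$\mathbb E\,\mathsf A(Z^i(r),Z^i(r'))=\sum_nq_nc_n^i(r,r')\,\mathsf A(e_n,e_n).$$
Expand $\eta$ by (24) and use $\|B(s,r)\|\le L\rho(s-r)$. By (11) and (Q),

$$\begin{aligned}&\big|\mathbb E\,\mathsf A(\eta^{Z^m}(s),\eta^{Z^m}(s))-\mathbb E\,\mathsf A(\eta^{Z^0}(s),\eta^{Z^0}(s))\big|\\&\qquad\le C\|\mathsf A\|\sum_nq_n\Big(|\Delta_n(s,s)|+\sup_r\int_0^\infty|\Delta_n(r,r')|\,dr'\Big)\le C\|\mathsf A\|\,m\tau_s^{\beta-1}.\end{aligned}\tag{26}$$

We also have

$$\int_0^tj(t-s)\tau_s^{\beta-1}ds\le C\tau_t^{\beta-1}.\tag{27}$$

To see this, put $t_1=\min(t,1)$. For $s\ge t_1/2$, use $\tau_s\ge\tau_t/2$ and $j\in L^1$. For $s\le t_1/2$, use $j(t-s)\le Ct_1^{-3/4}$ and $\tau_s\ge(s/t_1)\tau_t$.

Since $\Psi''=\Gamma_t''$, (25)–(27) give $\mathfrak a\le Cm\tau_t^{\beta-1}$ for $\Psi$. Moreover
$$(\varphi\circ\Gamma_t)''(z)(h,h)=\varphi''(u(t))(\eta^h(t),\eta^h(t))+\varphi'(u(t))\Gamma_t''(z)(h,h).$$
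So the same bound, multiplied by $\|\varphi'\|_\infty+\|\varphi''\|_\infty$, holds for $\varphi\circ\Gamma_t$. Lemma 7 now gives (20).

*Step 3: a bound on random operators.* For a random operator $G$ on $H$, put
$$[G]^2=\sup_{|h|\le1}\max\big(\mathbb E|Gh|^2,\mathbb E|G^*h|^2\big),\qquad\|G\|_Q^2=\sum_nq_n\mathbb E|Ge_n|^2.$$
For deterministic $B$, both $[GB]$ and $[BG]$ are at most $\|B\|[G]$.

Let $Y=Y_\vartheta$ be as in Lemma 7. Its modes are independent, with variances at most $q_n/(2\lambda_n)$. Put $G_s=f''(u(s))(\eta^Y(s),\cdot)$. We claim that

$$[G_s]\le C.\tag{28}$$

In case (A), this follows from $\mathbb E|\eta^Y(s)|^2\le C$.

In case (N), we use (S). For a random function $\zeta$ on $\mathcal O$, let $\mathsf v(\zeta)=(\mathbb E\zeta^2)^{1/2}$, taken pointwise. Minkowski's inequality gives $\mathsf v(P_r\zeta)\le P_r\mathsf v(\zeta)$ and $\mathsf v(F_r\zeta)\le LP_\delta\mathsf v(\zeta)$. The Dyson series for $J$ and (22) then give
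$$\mathsf v(B(s,r)\zeta)\le\sum_{l\ge0}\frac{L^{l+1}(s-r)^l}{l!}P_{s-r+(l+1)\delta}\mathsf v(\zeta)\le C\rho(s-r)\|\mathsf v(\zeta)\|_{L^\infty}.$$
By (S), $\mathsf v(Y(r))\le C$. So (24) yields $\mathsf v(P_\delta\eta^Y(s))\le C$. The operator $G_s$ is $P_\delta$ followed by multiplication by $g''(P_\delta u(s))\,P_\delta\eta^Y(s)$. This proves (28).

*Step 4: a Hilbert–Schmidt bound.* Assume (S), and put $\kappa_0(r)^2=\sum_lq_l^*e^{-2r\lambda_l}$. Then $\kappa_0\in L^2(0,\infty)$.

If $[G]\le1$, the matrix $p_{ln}=\mathbb E\langle Ge_n,e_l\rangle^2$ has row and column sums at most one. For each $N$, the weights $\sum_{l\le N}p_{ln}$ therefore lie in $[0,1]$ and have total at most $N$. Hence
$$\sum_{l\le N}\sum_np_{ln}q_n\le\sum_{l\le N}q_l^*.$$
Abel summation against the nonincreasing sequence $e^{-2r\lambda_l}$ gives $\|P_rG\|_Q\le\kappa_0(r)$. By homogeneity and (23),

$$\|J(t,s)G\|_Q\le\kappa(t-s)[G],\qquad\kappa=\kappa_0+L\rho*\kappa_0\in L^2(0,T).\tag{29}$$

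*Step 5: the quantity $\mathfrak b$.* By (24) and (25), both $\Psi'(z)D$ and $\Psi''(z)(Y,D)$ have the form $\int_0^t\mathsf N(r)D(r)\,dr$, with $\mathsf N$ independent of $D$. The two kernels are
$$\mathsf N(r)=J(t,r)F_r\qquad\text{and}\qquad\mathsf N(r)=J(t,r)G_r+\int_r^tJ(t,s)G_sB(s,r)\,ds.$$
The modes of $D$ are independent. Conditionally on $Y$, apply (15) to each function $r\mapsto\langle\mathsf N(r)e_n,e_l\rangle$, and sum over $n$ and $l$. This gives

$$\mathbb E\Big|\int_0^t\mathsf N(r)D(r)\,dr\Big|^2\le Cm\sum_nq_n\min(m,\lambda_n^{-1})\int_0^t\mathbb E|\mathsf N(r)e_n|^2dr.\tag{30}$$

Under (S), (28) and (29) give $\|\mathsf N(r)\|_Q\le C(\kappa+\kappa*\rho)(t-r)$. The right side of (30) is then at most $Cm^2$, so $\mathfrak b\le Cm$.

In case (A) without (S), we have $[\mathsf N(r)]\le C(\rho+\rho*\rho)(t-r)$, so $\mathfrak b^2\le Cm\,\omega(m)$. Lemma 7 completes the proof. ∎

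## 6. Proofs of the main results

It remains to compare $u^m$ with $w(t)=\Gamma_t(Z^m)$.

**Proposition 9.** If $x=u_0+y$, then $\|u^m(t)-w(t)\|_p\le C(m+\mathcal E(t))$.

*Proof.* Write $*$ for convolution in time. By (6),

$$u^m-w=A_1+A_2+K*\big(f(u^m)-f(w)\big),\tag{31}$$

where $A_1(t)=S(t)u_0+\epsilon K(t)v_0-P_tx$ and $A_2=(K-P)*f(w)$.

*The term $A_1$.* We have
$$A_1(t)+e^{-t/m}y=(S(t)-P_t)u_0+\epsilon(1+m\Lambda)^{-1}\big[m\Lambda K(t)+K(t)-P_t+e^{-t/m}\big]v_0.$$
By Lemma 4, the multipliers acting on $u_0$ and on $\Lambda^{-1/2}v_0$ are bounded in mode $n$ by $Cm\theta_ne^{-\theta_nt/4}$, where $\theta_n=\min(\lambda_n,1/m)$. Since $\theta_n\lambda_n^{-\gamma}e^{-\theta_nt/4}\le C\tau_t^{\gamma-1}$, we get $|A_1(t)|\le C\mathcal E(t)$.

*The term $A_2$.* By (8) and $\min(\lambda_1,1)\le\theta_n\le1/m$, there is $c>0$ such that

$$\|K(r)-P_r\|\le C\frac m{m+r}e^{-cr}.\tag{32}$$

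Since $\psi'=-\lambda k$, (8) also gives

$$\Big\|\int_0^t(K(r)-P_r)\,dr\Big\|=\|\Lambda^{-1}(P_t-S(t))\|\le Cm.\tag{33}$$

Gronwall's lemma and (14) give $\|w(t)\|_p\le C(1+R)$. With $\nu=\min(\beta/2,\gamma)$ we also have
$$\|w(t)-w(s)\|_p\le C(1+R)|t-s|^\nu.$$
This follows from (14), from $|x|_{2\gamma}\le2R$, and from $\|P_{r+h}-P_r\|\le Ch^{1/2}r^{-1/2}e^{-\lambda_1r/2}$.

In $A_2(t)$, write $f(w(t-r))=f(w(t))+[f(w(t-r))-f(w(t))]$. Then (32) and (33) give
$$\|A_2(t)\|_p\le Cm(1+R)\Big(1+\int_0^\infty r^{\nu-1}e^{-cr}dr\Big)\le Cm(1+R).$$

*Conclusion.* Let $\mathsf k(r)=L\|K(r)\|$, and let $\mathcal R=\sum_{l\ge1}\mathsf k^{*l}$ be its resolvent. Then $\mathcal R$ is bounded in $L^1(0,T)\cap L^\infty(0,T)$, uniformly in $m$. For $T<\infty$ this follows from $\mathsf k\le C$. For $T=\infty$ we use in addition (32), which gives
$$\|\mathsf k\|_{L^1}\le L/\lambda_1+Cm\log(2/m)\le\tfrac12(1+L/\lambda_1)<1\qquad(m\le m_0).$$

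Put $e=m+\mathcal E$. Since $mR\le2\mathcal E$, (31) gives $\|u^m-w\|_p\le C(e+\mathcal R*e)$. Both $\int_0^1e$ and $\sup_{t\ge1}e(t)$ are at most $Cm(1+R)$. Hence $\mathcal R*e\le Cm(1+R)\le Ce$. ∎

**Proof of Theorems 1 and 2.** The case $t=0$ is trivial. Replacing $x$ by $u_0+y$ changes $u^0(t)$ by at most $\rho(t)|x-u_0-y|$, so we may assume $x=u_0+y$.

Theorem 1 follows from Proposition 9 and (20). Estimate (5) follows from Proposition 9 and (21) for $(Z^m,Z^0)$.

For (4), the pair $(\Gamma_t(\tilde Z^m),\Gamma_t(\tilde Z^0))$ is a coupling of the laws of $w(t)$ and $u^0(t)$. By (19) and (21), its difference has $L^p$ norm at most $Cm\tau_t^{\beta/2-1}$. Proposition 9 and the triangle inequality give (4). The statement without (S) follows in the same way. ∎

**Proof of Corollary 3.** Under (D1), $|y|\le m|\partial_tu^m(0)|$, so $\mathcal E(t)\le Cm\tau_t^{\gamma-1}$. Under (D2), $\mathcal E(t)=O(m)$ uniformly for $t\ge t_0$. This proves (a) and (b).

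For (c), the Laplace transform gives $\int_0^\infty k_mk_0=(m\lambda^2+2\lambda)^{-1}$. Hence
$$\int_0^\infty(k_m-k_0)^2=\frac m{2+m\lambda}.$$
For fixed $t>0$ and $\lambda\ge\lambda_1$, we have $\int_t^\infty(k_m-k_0)^2\le C_tm^2/\lambda$. This follows from (8) if $m\lambda\le1$ and from (7) otherwise. Therefore
$$\mathbb E|Z^m(t)-Z^0(t)|^2=\sum_n\frac{mq_n}{2+m\lambda_n}+O(m^2).$$
The sum is comparable to $\omega(m)\ge m\,\omega(1)$. The remainder in (5), including the possible extra term, is thus $o(\omega(m)^{1/2})$. For $q_n=1$ and $\lambda_n=\pi^2n^2$, the sum is asymptotic to $\epsilon\int_0^\infty(2+\pi^2\xi^2)^{-1}d\xi=\epsilon/(2\sqrt2)$.

For (d), take two solutions of (1) with the same noise and with data in $H\times H^{-1}$. By (6) and (7), their positions differ by at most $e_0+\mathcal R*e_0$, where $e_0$ decays exponentially. This tends to zero because $\mathcal R\in L^1(0,\infty)$. So $u^m(t)$, started from zero data, converges in law to $\pi^m$ as $t\to\infty$. Likewise $u^0(t)$ converges in law to $\pi^0$. Now use (4) with $T=\infty$ and the lower semicontinuity of $\mathcal W_p$ under weak convergence. ∎

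## 7. Optimality

Take $f=0$ and $u_0=x=0$.

**Order two cannot be improved, for any $Q\ne0$.** Let $v_0=0$. Choose $n$ with $q_n>0$, put $\lambda=\lambda_n$, and fix $t>0$ with $\lambda t\ne3/2$. The roots of $mr^2+r+\lambda$ are $-\lambda-m\lambda^2+O(m^2)$ and $-1/m+O(1)$. Hence
$$\psi(t)=e^{-\lambda t}(1+m\lambda-m\lambda^2t)+O(m^2),\qquad k(t)=e^{-\lambda t}+O(m).$$
By (13),
$$\Delta(t,t)=m(\lambda t-\tfrac32)e^{-2\lambda t}+O(m^2).$$
For $\varphi(u)=\cos\langle u,e_n\rangle$ we have $\mathbb E\varphi(u^i(t))=e^{-q_n\sigma_i(t)^2/2}$. The weak error is therefore asymptotic to a nonzero multiple of $\epsilon^2$. Since $\varphi$ is 1-Lipschitz, this also bounds every $\mathcal W_p$ from below.

**The short-time exponents cannot be improved.** Let $v_0=0$ and $t=m/8$. By (9), $|mk'|\le1$ and $m\lambda k^2\le1$. Thus, in every mode,
$$\sigma_m(t)^2\le\tfrac18\min(t,1/\lambda)\le\tfrac5{16}\sigma_0(t)^2,$$
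where the second inequality is (10).

Take $\varphi(u)=e^{-|u|^2/2}$. A centred Gaussian vector with independent modes of variances $s_n$ has $\mathbb E\varphi=\prod_n(1+s_n)^{-1/2}$. On the set $\{s_n\ge0,\ \sum s_n\le\omega(1)\}$, all partial derivatives of this product are at most some $-c<0$. Therefore
$$\mathbb E\varphi(u^m(t))-\mathbb E\varphi(u^0(t))\ge c'\,\omega(m).$$
The same variance comparison and the equivalence of Gaussian moments give
$$\mathcal W_1\big(\mathrm{Law}\,u^m(t),\mathrm{Law}\,u^0(t)\big)\ge\mathbb E|u^0(t)|-\mathbb E|u^m(t)|\ge c'\,\omega(m)^{1/2}.$$
When $\omega(r)\asymp r^\beta$ near zero, these bounds match Theorem 1 and (4) at $t=m/8$. In particular the order $2\beta$ in Corollary 3(b) is exact.

**The shift is necessary for large initial velocities.** Let $v_0=e_1$, so that $\partial_tu^m(0)=e_1/\epsilon$. Then for $t>0$,
$$\mathbb E\langle u^m(t)-u^0(t),e_1\rangle=\epsilon k(t)\sim\epsilon e^{-\lambda_1t}.$$
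Without the shift $y$, the weak order for such data is only one.

## References

1. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
2. C.-E. Bréhier, M. Hairer, A. M. Stuart, *Weak error estimates for trajectories of SPDEs for spectral Galerkin discretization*, arXiv:1602.04057.
3. C.-E. Bréhier, Z. Lei, *Strong and weak rates of convergence in the Smoluchowski–Kramers approximation for stochastic partial differential equations*, arXiv:2604.14752.
4. S. Cerrai, M. Freidlin, *On the Smoluchowski–Kramers approximation for a system with an infinite number of degrees of freedom*, Probab. Theory Related Fields 135 (2006), 363–394.
5. S. Cerrai, N. Glatt-Holtz, *On the convergence of stationary solutions in the Smoluchowski–Kramers approximation of infinite dimensional systems*, J. Funct. Anal. 278 (2020), 108421.
6. A. Djurdjevac, M. Gerencsér, H. Kremp, *Higher order approximation of nonlinear SPDEs with additive space-time white noise*, arXiv:2406.03058.
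7. J. Kisyński, *Sur les équations hyperboliques avec petit paramètre*, Colloq. Math. 10 (1963), 331–343.
8. Y. Li, L. Xie, L. Yang, Q. Zhang, *Central limit theorem for the Smoluchowski–Kramers approximation*, arXiv:2610.30835.
9. S. Liu, W. Liu, L. Xu, *Long term convergence rate of Smoluchowski–Kramers approximation by Stein's method*, arXiv:2602.00875.
10. P. Monmarché, M. Ramil, *Overdamped limit at stationarity for non-equilibrium Langevin diffusions*, arXiv:2110.01238.
11. H. D. Nguyen, *The small mass limit for long time statistics of a stochastic nonlinear damped wave equation*, arXiv:2208.13287.
12. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
13. U. M. Titulaer, *A systematic solution procedure for the Fokker–Planck equation of a Brownian particle in the high-friction case*, Physica A 91 (1978), 321–344.
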